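\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\avg}{\frac1s\sum_{i\in\Sc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short Proofs of the Convergence Rates of Robust Multi-Task PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-task principal component analysis estimates the leading eigenspaces of many related distributions at once. Liu and Weng recently proved that a penalized aggregation of the empirical eigenprojectors adapts to the unknown similarity of the tasks and tolerates a fraction of arbitrary tasks. We give a short proof of their theorem, under weaker hypotheses and with a subgaussian deviation term in place of a subexponential one. Apart from textbook facts, the only input is the concentration inequality for a sample covariance matrix. The aggregation is analyzed through the Lipschitz property of clipping, the bias through one commutator identity, and the heterogeneity through one trace inequality. We also shorten the proof of their second upper bound, for a procedure based on matrix depth.
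\end{abstract}

\section{Introduction}

Suppose that each of $m$ datasets calls for its own principal component analysis (PCA). Most of the $m$ leading eigenspaces are close to each other, but we know neither how close they are nor which datasets are the exceptions. Liu and Weng \cite{LW26} proposed a procedure for this problem, MTL-PCA, which shrinks the empirical eigenprojectors towards a common center. Their main theorem \cite[Theorem 4.1]{LW26} bounds its error by a sum of four terms, accounting for variance, heterogeneity, contamination and bias.

Their proof has two substantial parts.
\begin{itemize}
\item \emph{Aggregation}: The center is written as a Huber estimator, and a region where its loss is strongly convex is identified. A stability lemma of Duan and Wang \cite{DW23} then controls the effect of the outlier tasks.
\item \emph{Averaging of projectors}: Four results on distributed PCA are imported from Fan, Wang, Wang and Zhu \cite{FWWZ19}. One of them, the bias bound, rests on a second-order expansion of eigenprojectors. Symmetric distributions need a further argument, which aligns the eigenbases of all related tasks with that of the center.
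\end{itemize}

We prove the theorem without these five imported results and without any lemma of \cite{LW26}. The simplifications are the following.
\begin{enumerate}
\item The residuals of the aggregation step are clipped vectors that sum to zero. Since clipping is $1$-Lipschitz, no residual of a related task can reach the clipping level when those tasks are close. This replaces the analysis of the Huber loss.
\item An empirical eigenprojector commutes with its sample covariance matrix. The expectation of this identity bounds the off-diagonal blocks of the bias. No expansion is needed.
\item The diagonal blocks of the bias do no harm when the aggregate is rounded to a projector. One trace inequality shows this, and it treats general and symmetric distributions together, without aligning any bases.
\end{enumerate}
The whole argument is in Sections \ref{pf:prop} and \ref{pf:main}. Section \ref{pf:depth}, which is not needed for it, proves the other upper bound of \cite{LW26}, for their depth-based procedure.

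\subsection{Related Works}

\paragraph{Averaging of eigenprojectors.}
We take from \cite{FWWZ19} the idea of centering the empirical projectors at their expectations, and the reflection argument for symmetric distributions. The bias of an empirical projector is studied through perturbation expansions in \cite{KL16,FWWZ19}. The lower half of our trace inequality \eqref{curv} is the curvature lemma of Vu and Lei \cite[Lemma 4.2]{VL13}. Inverting a commutator across a spectral gap is a classical device in eigenspace perturbation \cite{DK70,Bha97}; here it is applied after taking expectations.

\paragraph{Robust multi-task learning.}
The penalty, its description by soft-thresholding, and the division into the cases of small and large heterogeneity go back to \cite{DW23}, and were brought to PCA in \cite{LW26}. Kim \cite{Kim26} analyzes multi-task regression by local strong convexity. Tian, Li and Avella Medina \cite{TLA26} show in the Gaussian mean model that such penalties cannot avoid a dimension factor in the contamination error.

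\paragraph{Matrix depth.}
Matrix depth is due to Chen, Gao and Ren \cite{CGR18}, and its grouped version to \cite{LW26}. We keep their strategy of combining a uniform law of large numbers with the inversion of a distribution function. The use of VC dimension for grouped quadratic forms follows \cite{Dep24,LW26}. Our change is to work with a single distribution function on a short interval, in place of several population depth functions.

\subsection{Notations and Organization}

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $\ip{A}{B}=\tr(A^TB)$, and $[A,B]=AB-BA$. The eigenvalues of a symmetric $A$ are $\sigma_1(A)\ge\dots\ge\sigma_d(A)$. Fix $1\le K<d$. A \emph{projector} always means an orthogonal projector of rank $K$ on $\mathbb R^d$. A \emph{leading projector} of $A$ projects onto the span of $K$ top eigenvectors. By Ky Fan's principle, a leading projector $Q$ maximizes $\ip{A}{Q}$ among projectors. It is therefore a projector nearest to $A$, and
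\begin{equation}\label{near}
\|Q-Q'\|_F\le 2\|A-Q'\|_F\qquad\text{for every projector }Q'.
\end{equation}
For a covariance matrix $\Sigma$, put
\[
g(\Sigma)=\sigma_K(\Sigma)-\sigma_{K+1}(\Sigma),\qquad \kappa(\Sigma)=\|\Sigma\|/g(\Sigma)\ge1,\qquad r(\Sigma)=\tr(\Sigma)/\|\Sigma\|\ge1.
\]
The subgaussian norm is $\|Y\|_{\psi_2}=\inf\{a>0:\Eb e^{Y^2/a^2}\le2\}$. Constants, including those hidden in $\lesssim$, depend only on $M$ in Assumption \ref{as:sub} unless stated otherwise.

Sections \ref{sec:setup} and \ref{sec:method} describe the model and the procedure. Sections \ref{sec:theory} and \ref{sec:depth} state the two theorems, Section \ref{sec:disc} comments on their scope, and Section \ref{sec:proofs} contains all proofs.

\section{Problem setup}\label{sec:setup}

Task $i\in[m]=\{1,\dots,m\}$ supplies a matrix $X_i\in\mathbb R^{n_i\times d}$. There is an unknown set $\Sc\subseteq[m]$ of related tasks, of size $s=|\Sc|$. The other matrices are arbitrary.

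\begin{assumption}\label{as:sub}
The matrices $X_i$, $i\in\Sc$, are independent. The rows of each are i.i.d.\ copies of a centered vector $\xi_i$ with covariance $\Sigma_i$, where $g(\Sigma_i)>0$ and $\|u^T\xi_i\|_{\psi_2}\le M(u^T\Sigma_iu)^{1/2}$ for all $u\in\mathbb R^d$.
\end{assumption}

Let $P_i$ be the leading projector of $\Sigma_i$, and abbreviate $\kappa_i=\kappa(\Sigma_i)$ and $r_i=r(\Sigma_i)$.

\begin{assumption}\label{as:sim}
Some projector $P$ satisfies $\max_{i\in\Sc}\|P_i-P\|_F\le\delta$, and $|\Sc^c|\le\epsilon m$ with $\epsilon\le1/4$.
\end{assumption}

Task $i$ has \emph{symmetric innovation} \cite{FWWZ19} if, in an eigenbasis of $\Sigma_i$, changing the sign of any coordinate preserves the law of $\xi_i$. We use only the consequence that $(I-2P_i)\xi_i$ and $\xi_i$ have the same law.

This is the model of \cite{LW26}, where the independence of the related tasks is implicit.

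\section{Methodology}\label{sec:method}

Given $\lambda>0$, MTL-PCA has three steps.
\begin{enumerate}
\item Compute a leading projector $\hat P_i$ of $\hat\Sigma_i=X_i^TX_i/n_i$ for each $i\in[m]$.
\item Find a minimizer $(\tilde A_1,\dots,\tilde A_m,\tilde A)$ of
\begin{equation}\label{prog}
\sum_{i=1}^m\Big(\frac12\|A_i-\hat P_i\|_F^2+\lambda\|A_i-A\|_F\Big).
\end{equation}
\item Return a leading projector $\tilde P_i$ of each $\tilde A_i$.
\end{enumerate}
If tied eigenvalues leave $\hat P_i$ undetermined, it is chosen uniformly at random, independently across tasks. This convention matters only for the claims about symmetric innovation.

Let $\Pi(Z)=\min\{1,\lambda/\|Z\|_F\}\,Z$ denote clipping at level $\lambda$. It is the Euclidean projection onto a ball, so it is $1$-Lipschitz. All we need to know about \eqref{prog} is the following.

\begin{proposition}\label{prop}
Every minimizer of \eqref{prog} satisfies
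\begin{equation}\label{clip}
\tilde A_i=\hat P_i+\Pi(\tilde A-\hat P_i),\qquad i\in[m].
\end{equation}
Suppose also that $|\Sc^c|\le\epsilon m$ with $\epsilon\le1/4$, and that $\|\hat P_i-\hat P_j\|_F\le\lambda/2$ for all $i,j\in\Sc$. Then
\[
\tilde A_i=\tilde A\quad\text{for all }i\in\Sc,\qquad\text{and}\qquad \Big\|\tilde A-\avg\hat P_i\Big\|_F\le\frac43\epsilon\lambda .
\]
\end{proposition}

\section{Theory}\label{sec:theory}

Fix $t\ge\max\{0,1-\log m\}$ and $\tilde t\ge0$. The single-task rate over a set $T$ of tasks, the pooled rate and the bias are
\[
\tau_T=\max_{i\in T}\sqrt{\frac{K\kappa_i^2(r_i+\log m+t)}{n_i}},\qquad
v=\sqrt{\frac1{s^2}\sum_{i\in\Sc}\frac{K\kappa_i^2r_i}{n_i}},\qquad
b=\avg\frac{\sqrt K\kappa_i^2r_i}{n_i}.
\]

\begin{theorem}\label{thm:main}
There are constants $c_1,c_2>0$ with the following property. Let Assumptions \ref{as:sub} and \ref{as:sim} hold, let $\max_{i\in\Sc}\kappa_i^2r_i/n_i\le c_1$, and run MTL-PCA with $\lambda\ge c_2\tau_\Sc$.
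\begin{itemize}
\item[(i)] With probability at least $1-2e^{-\tilde t}-e^{-t}$,
\begin{equation}\label{main1}
\max_{i\in\Sc}\|\tilde P_i-P_i\|_F\lesssim \sqrt{\tilde t}\,v+\delta\wedge\lambda+\epsilon\lambda+b .
\end{equation}
\item[(ii)] Suppose that the rows of each $X_i$, $i\in\Sc^c$, are also as in Assumption \ref{as:sub}. With probability at least $1-e^{-t}$,
\begin{equation}\label{main2}
\max_{i\in\Sc^c}\|\tilde P_i-P_i\|_F\lesssim\lambda\vee\tau_{[m]} .
\end{equation}
With probability at least $1-2e^{-\tilde t}-2e^{-t}$,
\begin{equation}\label{main3}
\frac1m\sum_{i=1}^m\|\tilde P_i-P_i\|_F^2\lesssim\tilde t\,v^2+(\delta\wedge\lambda)^2+\epsilon\,(\lambda\vee\tau_{[m]})^2+b^2 .
\end{equation}
\end{itemize}
If every task in $\Sc$ has symmetric innovation, then \eqref{main1} and \eqref{main3} hold with $b$ replaced by $0$.
\end{theorem}

\begin{remark}
To recover \cite[Theorem 4.1]{LW26}, take $\lambda$ to be a large constant multiple of $\tau_\Sc$, as is done there. That theorem has $\tilde t$ where \eqref{main1} has $\sqrt{\tilde t}$, and $\tilde t^2$ where \eqref{main3} has $\tilde t$. These bounds are vacuous unless $\tilde t\ge\log2$, and then $\sqrt{\tilde t}\le2\tilde t$, so ours imply theirs. Their hypothesis $\sqrt K\kappa_i^2r_i/n_i\le c_1$ implies ours. We do not need their conditions $n_i\ge2\log m$, $t\le n_i/2$ and $\tilde t\lesssim\sqrt s$, nor $r_i\le n_i$ on $\Sc^c$.
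\end{remark}

\section{Matrix depth based approach}\label{sec:depth}

The second procedure of \cite{LW26}, DBMTL-PCA, changes only the center $\tilde A$. Split the rows of $X_i$ into $B_i$ groups, of sizes $n_{ij}=\lfloor n_i/B_i\rfloor$ for $j\ge2$, the remaining $n_{i1}$ rows forming the first group. Let $\hat\Sigma_{ij}$ be the average outer product of the rows in group $j$, and set
\[
p(u,\Gamma)=\frac1m\sum_{i=1}^m\frac1{B_i}\sum_{j=1}^{B_i}\mathbb I\{u^T\hat\Sigma_{ij}u\le u^T\Gamma u\},\qquad
\mathcal D(\Gamma)=\inf_{\|u\|_2=1}\min\{p(u,\Gamma),\,1-p(u,\Gamma)\}.
\]
Let $\hat\Gamma$ maximize $\mathcal D$ over $\Gamma\succeq0$, and let $\tilde A$ be a leading projector of $\hat\Gamma$. The procedure defines $\tilde A_i$ by \eqref{clip} and returns a leading projector $\tilde P_i$ of it.

In the next theorem and its proof, constants may also depend on a fixed $c_0\in(0,1]$.

\begin{theorem}\label{thm:depth}
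Let Assumptions \ref{as:sub} and \ref{as:sim} hold. For $i\in\Sc$, let $\xi_i$ be elliptical, and let $n_i/n$ and $B_i/B$ lie in $[c_0,1/c_0]$. Let $\Sigma\succ0$ have leading projector $P$, and put
\[
\eta=\max_{i\in\Sc}\frac{\|\Sigma-\Sigma_i\|}{\sigma_d(\Sigma_i)\wedge\sigma_d(\Sigma)} .
\]
Suppose that $\lambda\ge c_2\tau_\Sc$, and that $B/n$ and $\eta\sqrt{n/B}+\sqrt{(d+\tilde t)/(mB)}$ are below a sufficiently small constant. With probability at least $1-e^{-t}-e^{-\tilde t}$, DBMTL-PCA satisfies
\[
\max_{i\in\Sc}\|\tilde P_i-P_i\|_F\lesssim\min\Bigg\{\lambda,\ \delta+\sqrt K\kappa(\Sigma)\bigg[\eta+\epsilon\sqrt{\frac Bn}+\frac Bn+\sqrt{\frac{d+\tilde t}{mn}}\bigg]\Bigg\}.
\]
If every $\xi_i$, $i\in\Sc$, is Gaussian, the term $B/n$ may be omitted.
\end{theorem}

This is \cite[Theorem 5.1]{LW26} when $\lambda$ is a large constant multiple of $\sqrt{K\kappa^2(r+\log m+t)/n}$, where $\kappa$ and $r$ are upper bounds for the $\kappa_i$ and $r_i$, $i\in\Sc$.

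\section{Discussions}\label{sec:disc}

The proof of Theorem \ref{thm:main} shows that averaging projectors does not require their bias to be small. It requires only that the bias nearly commute with the true projector and leave its eigengap open. This is why the factor $\sqrt K$ disappears from the sample size condition, and why a single reflection symmetry removes the term $b$.

We have treated only the upper bounds of \cite{LW26}. Their minimax lower bounds are separate statements, which we neither use nor reprove. Theorem \ref{thm:depth} still involves the ambient dimension $d$, and we do not address the question, raised in \cite{LW26}, of replacing it by an effective rank.

\section{Proofs of technical results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop}}\label{pf:prop}

The minimizer of $\frac12\|Y-Z\|_F^2+\lambda\|Y\|_F$ over $Y$ is the soft-thresholded matrix $Z-\Pi(Z)$. With $Y=A_i-\tilde A$ and $Z=\hat P_i-\tilde A$, this gives \eqref{clip}. Write $R_i=\tilde A_i-\hat P_i=\Pi(\tilde A-\hat P_i)$. Adding one matrix to all $m+1$ variables in \eqref{prog} does not change the penalty, so optimality gives $\sum_{i=1}^mR_i=0$. (In particular, $\tilde A$ is a convex combination of the $\hat P_i$, and all the matrices are symmetric.) Since $\|R_i\|_F\le\lambda$ for every $i$,
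\begin{equation}\label{balance}
\Big\|\avg R_i\Big\|_F\le\frac{|\Sc^c|}s\lambda\le\frac43\epsilon\lambda\le\frac\lambda3 .
\end{equation}
For $i,j\in\Sc$ we have $\|R_i-R_j\|_F\le\|\hat P_i-\hat P_j\|_F\le\lambda/2$. Hence $\|R_i\|_F\le\lambda/3+\lambda/2<\lambda$ for $i\in\Sc$. So no clipping occurs on $\Sc$, that is, $R_i=\tilde A-\hat P_i$ and $\tilde A_i=\tilde A$. Now \eqref{balance} is the claimed bound. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

\subsubsection{Useful lemmas}

In this subsection we consider one task as in Assumption \ref{as:sub} and drop its index. Put $\Delta=\hat\Sigma-\Sigma$, $D=\hat P-P$ and $g=g(\Sigma)$. The result we quote is that of Koltchinskii and Lounici \cite[Theorem 9]{KL17}: for $x\ge1$, with probability at least $1-e^{-x}$,
\begin{equation}\label{KL}
\|\Delta\|\lesssim\|\Sigma\|(z+z^2),\qquad z=\sqrt{(r+x)/n}.
\end{equation}
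We combine it with the Davis--Kahan inequality \cite{DK70} in the form
\begin{equation}\label{DK}
\|D\|\le\min\{1,\,2\|\Delta\|/g\},\qquad \|D\|_F\le\sqrt{2K}\,\|D\|,
\end{equation}
which holds for any two positive semidefinite matrices $\Sigma,\hat\Sigma$.\footnote{Let $\hat P=UU^T$ with $\hat\Sigma U=U\hat\Lambda$, and let $Y=(I-P)U$, so that $\|D\|=\|Y\|\le1$. From $Y\hat\Lambda=\Sigma Y+(I-P)\Delta U$ and Weyl's inequality we get $(\sigma_K(\Sigma)-\|\Delta\|)\|Y\|\le\sigma_{K+1}(\Sigma)\|Y\|+\|\Delta\|$, hence $g\|Y\|\le2\|\Delta\|$. The second bound holds because $D$ has rank at most $2K$.} On the event \eqref{KL} we get $\|D\|\lesssim\kappa z$: use $\|D\|\le2\|\Delta\|/g$ if $z\le1$, and $\|D\|\le1$ otherwise. As $z^2\le2xr/n$, it follows that
\begin{equation}\label{tails}
\Pb\Big(\|D\|>C\kappa\sqrt{(r+x)/n}\Big)\le e^{-x}\quad(x\ge1),\qquad
\big\|\,\|D\|\,\big\|_{\psi_2}\lesssim\kappa\sqrt{r/n}.
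\end{equation}

Let $J=I-2P$ and define
\begin{equation}\label{H}
H=\tfrac12\big(\Eb\hat P+J(\Eb\hat P)J\big).
\end{equation}
Thus $H$ consists of the two diagonal blocks of $\Eb\hat P$ with respect to the range and kernel of $P$. It commutes with $P$, and it satisfies $0\preceq H\preceq I$ and $\|H-P\|\le\Eb\|D\|$.

\begin{lemma}[Bias]\label{lem:bias}
If $r\le n$, then $\|\Eb\hat P-H\|_F\lesssim\sqrt K\kappa^2r/n$. Under symmetric innovation, $\Eb\hat P=H$.
\end{lemma}

\begin{proof}
We have $0=[\hat\Sigma,\hat P]=[\Sigma,\hat P]+[\Delta,P]+[\Delta,D]$. The middle term has mean zero, so
\[
[\Sigma,\Eb\hat P]=\Eb(D\Delta-\Delta D).
\]
In an eigenbasis of $\Sigma$, the map $A\mapsto[\Sigma,A]$ multiplies entry $(j,k)$ by $\sigma_j(\Sigma)-\sigma_k(\Sigma)$. On the off-diagonal blocks, this factor is at least $g$ in absolute value. Together with \eqref{DK}, this gives
\[
\|\Eb\hat P-H\|_F\le\frac1g\big\|[\Sigma,\Eb\hat P]\big\|_F\le\frac2g\,\Eb\big(\|\Delta\|\|D\|_F\big)\le\frac{4\sqrt{2K}}{g^2}\,\Eb\|\Delta\|^2 .
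\]
For $r\le n$ we have $z+z^2\le4x\sqrt{r/n}$, so integrating \eqref{KL} yields $\Eb\|\Delta\|^2\lesssim\|\Sigma\|^2r/n$. This proves the first claim. Under symmetric innovation, $J\hat\Sigma J$ has the law of $\hat\Sigma$. Hence $J\hat PJ$ has the law of $\hat P$, and $H=\Eb\hat P$.
\end{proof}

The next lemma is standard. We include the classical comparison of moments that reduces it to the scalar case.

\begin{lemma}[Variance]\label{lem:var}
Let $Y_i$ be independent random matrices with $\|\,\|Y_i\|_F\|_{\psi_2}\le a_i$, and let $a^2=\sum_ia_i^2$. For $x\ge0$, with probability at least $1-2e^{-x}$, we have $\|\sum_i(Y_i-\Eb Y_i)\|_F\lesssim a\sqrt x$.
\end{lemma}

\begin{proof}
Let $Z_i=Y_i-Y_i'$, where $(Y_i')$ is an independent copy of $(Y_i)$, and let $\omega_i$ be independent random signs. Expand $\Eb_\omega\|\sum_i\omega_iZ_i\|_F^{2k}$ into products of inner products $\ip{Z_i}{Z_j}$. The coefficients are nonnegative, so Cauchy--Schwarz bounds it by $\Eb_\omega(\sum_i\omega_i\|Z_i\|_F)^{2k}$. Jensen's inequality, the symmetry of $Z_i$ and the power series of $\cosh$ now give, for $\theta>0$,
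\[
\Eb\cosh\Big(\theta\Big\|\sum_i(Y_i-\Eb Y_i)\Big\|_F\Big)
\le\Eb\cosh\Big(\theta\Big\|\sum_i\omega_iZ_i\Big\|_F\Big)
\le\Eb\cosh\Big(\theta\sum_i\omega_i\|Z_i\|_F\Big)\le e^{C\theta^2a^2}.
\]
The last step holds because the scalars $\omega_i\|Z_i\|_F$ are independent and centered, with $\psi_2$ norms at most $2a_i$. Apply Markov's inequality with $\theta=\sqrt x/a$.
\end{proof}

\subsubsection{Deterministic analysis}

\begin{lemma}[Rounding]\label{lem:round}
Let Assumption \ref{as:sim} hold. For $i\in\Sc$, let $H_i$ commute with $P_i$ and satisfy $0\preceq H_i\preceq I$ and $\|H_i-P_i\|\le1/4$. If $Q$ is a leading projector of a symmetric matrix $A$, then
\[
\max_{i\in\Sc}\|Q-P_i\|_F\le4\delta+8h,\qquad\text{where }h=\Big\|A-\avg H_i\Big\|_F .
\]
\end{lemma}

\begin{proof}
Let $Q'$ be any projector. The two diagonal blocks of $P_i-Q'$ are $P_i(I-Q')P_i\succeq0$ and $-(I-P_i)Q'(I-P_i)\preceq0$. Their traces are $q$ and $-q$, where $q=K-\tr(P_iQ')=\frac12\|P_i-Q'\|_F^2$. The matrix $H_i$ is block diagonal, and its two blocks have spectra in $[3/4,1]$ and $[0,1/4]$. Therefore
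\begin{equation}\label{curv}
\tfrac14\|P_i-Q'\|_F^2\le\ip{P_i-Q'}{H_i}\le\tfrac12\|P_i-Q'\|_F^2 .
\end{equation}
Put $y=\|Q-P\|_F$, so that $\|P_i-Q\|_F^2\ge y^2/2-\delta^2$. Use the maximality of $Q$, then the upper bound in \eqref{curv} for $P$ and the lower bound for $Q$:
\[
0\le\ip{Q-P}{A}\le hy+\avg\big(\ip{P_i-P}{H_i}-\ip{P_i-Q}{H_i}\big)\le hy+\frac{3\delta^2}4-\frac{y^2}8 .
\]
Hence $y\le8h+\sqrt6\,\delta$, and $\|Q-P_i\|_F\le y+\delta$ finishes the proof.
\end{proof}

\subsubsection{Completion of the proof}

Take $x=t+\log m$ in \eqref{tails}. By a union bound, if $c_2$ is large enough, then with probability at least $1-e^{-t}$,
\begin{equation}\label{good}
\max_{i\in\Sc}\|\hat P_i-P_i\|_F\le C\tau_\Sc\le\lambda/8 .
\end{equation}
Moreover, \eqref{near} and \eqref{clip} always give
\begin{equation}\label{safe}
\|\tilde P_i-P_i\|_F\le2\lambda+2\|\hat P_i-P_i\|_F .
\end{equation}
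If $\delta>\lambda/8$, these two bounds already prove \eqref{main1}, even without $b$.

Suppose that $\delta\le\lambda/8$. On the event \eqref{good}, the $\hat P_i$ with $i\in\Sc$ are pairwise within $\lambda/2$. By Proposition \ref{prop}, each $\tilde P_i$ with $i\in\Sc$ is then a leading projector of $\tilde A$. Define $H_i$ by \eqref{H}. For small enough $c_1\le1$ we have $r_i\le n_i$, and \eqref{tails} gives $\|H_i-P_i\|\le C\sqrt{c_1}\le1/4$. So Lemma \ref{lem:round} applies with $A=\tilde A$, and
\[
h\le\Big\|\tilde A-\avg\hat P_i\Big\|_F+\Big\|\avg(\hat P_i-\Eb\hat P_i)\Big\|_F+\avg\|\Eb\hat P_i-H_i\|_F\lesssim\epsilon\lambda+\sqrt{\tilde t}\,v+b .
\]
The first term is bounded by Proposition \ref{prop}. The second is bounded, outside an event of probability $2e^{-\tilde t}$, by Lemma \ref{lem:var} with $Y_i=\hat P_i-P_i$ and $a_i=C\kappa_i\sqrt{Kr_i/n_i}$. The third is bounded by Lemma \ref{lem:bias}, and it vanishes under symmetric innovation. This proves (i).

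For (ii), the same union bound over $\Sc^c$, together with \eqref{safe}, gives \eqref{main2}. To get \eqref{main3}, add the square of \eqref{main1} to $\epsilon$ times the square of \eqref{main2}. \qed

\subsection{Proof of Theorem \ref{thm:depth}}\label{pf:depth}

Put $N=n/B$, which is large, and note that $n_{ij}\gtrsim N$. Give group $j$ of task $i\in\Sc$ the weight $w_{ij}=1/(sB_i)$. These weights sum to one, and $\|w\|_2^2\lesssim1/(mB)$. For a unit vector $u$, let
\[
F_u(x)=\sum_{i\in\Sc,\,j}w_{ij}\,\mathbb I\{u^T\hat\Sigma_{ij}u\le x\,u^T\Sigma u\}.
\]
We show that all the $F_u$ are close to one function $\Psi$, whose slope near its median is of order $\sqrt N$.

\paragraph{The function $\Psi$.}
Write $\xi_i=\rho_i\Sigma_i^{1/2}U$, with $U$ uniform on the unit sphere and independent of the scalar $\rho_i$, where $\Eb\rho_i^2=d$. Then $W_{ij}=u^T\hat\Sigma_{ij}u/u^T\Sigma_iu$ is an average of $n_{ij}$ independent copies of $\zeta_i=\rho_i^2U_1^2$, whatever $u$ is. Here $\Eb\zeta_i=1$ and $\Eb\zeta_i^3\lesssim1$. Also $\Var\zeta_i\ge1/2$, because $\Eb\zeta_i^2\ge3d/(d+2)$ and $d\ge2$.

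In the Gaussian case, let $W_{ij}'=W_{ij}$ and $\theta=0$. Otherwise let $W_{ij}'\sim\mathcal N(1,\Var(\zeta_i)/n_{ij})$ and $\theta=C/\sqrt N$. By the Berry--Esseen theorem, the distribution functions of $W_{ij}$ and $W_{ij}'$ differ by at most $\theta$. Define $\Psi(x)=\sum w_{ij}\Pb(W_{ij}'\le x)$. By Chebyshev's inequality, there is a constant $L$ such that $\Psi$ gives mass at least $0.99$ to $\mathcal I=[1-L/\sqrt N,\,1+L/\sqrt N]$. For large $N$ we have $\mathcal I\subseteq[1/2,3/2]$, and we claim that
\begin{equation}\label{slope}
\Psi'\lesssim\sqrt N\ \text{ on }\mathbb R,\qquad\Psi'\gtrsim\sqrt N\ \text{ on }\mathcal I .
\end{equation}
Indeed, for large $N$ the densities of $\sqrt{n_{ij}}(W_{ij}'-1)$ are bounded above on $\mathbb R$ and bounded below on $[-L/c_0,L/c_0]$. This is clear for normal variables. For chi-squared variables it holds because the density of $(\chi^2_k-k)/\sqrt k$ converges uniformly to that of $\mathcal N(0,2)$, by the local limit theorem \cite[Chapter VII]{Pet75}. The upper bound in \eqref{slope} follows since $\sum w_{ij}\sqrt{n_{ij}}\le\max_{i\in\Sc}\sqrt{n_i/B_i}$, by Jensen's inequality. The lower bound follows since the groups with $n_{ij}\le n_i/B_i\le N/c_0^2$ carry at least half of the weight.

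\paragraph{Uniform approximation.}
The ratio $u^T\Sigma u/u^T\Sigma_iu$ is within $\eta$ of $1$. So for $x\in\mathcal I$,
\[
\Psi(x-2\eta)-\theta\le\Eb F_u(x)\le\Psi(x+2\eta)+\theta .
\]
The fluctuations of $F_u$ are controlled by the usual VC argument, as in \cite{LW26}. The sets $\{A:u^TAu\le y\}$ are defined by one polynomial inequality of bounded degree in $d+1$ real parameters, so their VC dimension is $O(d)$ \cite[Theorem 2.2]{GJ95}. Hence their $\alpha$-covering numbers in $L^2(\mu)$ are at most $(2/\alpha)^{Cd}$, for every probability measure $\mu$ and $\alpha\in(0,1)$ \cite[Section 8.3]{Ver18}. Symmetrize and apply Dudley's inequality conditionally on the data, with $\mu$ giving $\hat\Sigma_{ij}$ the mass $w_{ij}^2/\|w\|_2^2$. This yields $\Eb\sup_{u,x}|F_u(x)-\Eb F_u(x)|\lesssim\|w\|_2\sqrt d$. By the bounded differences inequality, the supremum exceeds its mean by more than $\|w\|_2\sqrt{\tilde t}$ with probability at most $e^{-\tilde t}$. In view of \eqref{slope}, with probability at least $1-e^{-\tilde t}$,
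\begin{equation}\label{unif}
\sup_{\|u\|_2=1,\;x\in\mathcal I}|F_u(x)-\Psi(x)|\le\gamma:=C\bigg(\sqrt{\frac{d+\tilde t}{mB}}+\eta\sqrt N+\theta\bigg).
\end{equation}
The hypotheses ensure that $\gamma\le1/20$.

\paragraph{Completion of the proof.}
Work on the events \eqref{good} and \eqref{unif}. Choose $\beta\in\mathcal I$ with $\Psi(\beta)=1/2$. Then $\mathcal D(\hat\Gamma)\ge\mathcal D(\beta\Sigma)\ge\frac sm(\frac12-\gamma)$. Fix a unit vector $u$ and put $x_u=u^T\hat\Gamma u/u^T\Sigma u$. The outlier tasks contribute at most $|\Sc^c|/m$ to each of $p(u,\hat\Gamma)$ and $1-p(u,\hat\Gamma)$. Therefore
\[
\min\{F_u(x_u),\,1-F_u(x_u)\}\ge\tfrac12-\gamma-\tfrac43\epsilon>0.01+\gamma .
\]
By \eqref{unif} at the endpoints of $\mathcal I$ and the monotonicity of $F_u$, this forces $x_u\in\mathcal I$. Hence $|\Psi(x_u)-\Psi(\beta)|\le2\gamma+\frac43\epsilon$, and \eqref{slope} gives $|x_u-\beta|\lesssim(\gamma+\epsilon)/\sqrt N$. As $u$ was arbitrary, $\|\hat\Gamma-\beta\Sigma\|\lesssim\|\Sigma\|(\gamma+\epsilon)/\sqrt N$. Since $\beta\ge1/2$, applying \eqref{DK} to $\beta\Sigma$ and $\hat\Gamma$ gives
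\[
\|\tilde A-P\|_F\lesssim\sqrt K\kappa(\Sigma)\,\frac{\gamma+\epsilon}{\sqrt N}
\lesssim\sqrt K\kappa(\Sigma)\bigg[\eta+\epsilon\sqrt{\frac Bn}+\frac\theta{\sqrt N}+\sqrt{\frac{d+\tilde t}{mn}}\bigg].
\]
Here $\theta/\sqrt N\lesssim B/n$, and $\theta=0$ in the Gaussian case.

Finally, \eqref{clip} says that $\tilde A_i$ is the Euclidean projection of $\tilde A$ onto the ball of radius $\lambda$ around $\hat P_i$. For $i\in\Sc$ this ball contains $P_i$, by \eqref{good}. So $\|\tilde A_i-P_i\|_F\le\min\{2\lambda,\ \delta+\|\tilde A-P\|_F\}$, and \eqref{near} completes the proof. \qed

\end{document}
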